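# A Tight Factor-2 Guarantee for Base Stock with Dynamic Pricing or Rationing in Continuous-Review Lost-Sales Inventory Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a lost-sales inventory system in which orders take a deterministic lead time and the firm controls the rate of Poisson demand, either by changing its price or by rationing stock among customer classes. Cost is the sum of forgone revenue, holding cost, and ordering cost. Without fixed ordering costs, a base-stock policy whose selling rate depends only on on-hand inventory costs at most twice as much as the best nonanticipative policy. The factor 2 is tight, already with two customer classes. In particular, the best classical critical-level policy is a 2-approximation for every number of classes and every lead time. With an arbitrary fixed ordering cost, an $(r,Q)$ policy whose selling rate depends only on sales during the last lead time costs at most 5.5 times the optimum. Both policies are found by solving finitely many convex programs. The proof replaces an arbitrary policy by a mixture of base-stock policies that holds at most twice the inventory and earns at least the same revenue, for all concave revenue functions at once.

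## 1. Introduction

We prove uniform performance guarantees for a continuous-review lost-sales system in which the firm controls demand as well as replenishment. The firm steers the rate of Poisson demand through its price or by refusing some customer classes, and each order arrives after a fixed positive lead time. The benchmark is the best of all nonanticipative policies, including those whose orders and prices depend on the age of every outstanding order. To our knowledge, no constant-factor guarantee was previously known for either the pricing or the rationing version of this problem.

A base-stock policy replaces each unit as soon as it is sold. We pair it with a *stock-dependent* selling rule, which assigns one demand rate to each level of on-hand inventory. Under pricing, this rule is a price list indexed by the stock level. Under rationing, its standard form is the *critical-level* rule, which serves a class only when stock exceeds that class's threshold (Dekker et al. 2002). These policies are easy to evaluate, but they ignore when the outstanding orders will arrive. Rules that use this information can do better (Fadıloğlu and Bulut 2010), and the optimal policy is unknown. We determine how much the simple policies can lose in the worst case.

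Let $R(u)$ be the concave revenue rate at demand rate $u$, let $L$ be the lead time, $h$ the holding-cost rate, and $K$ the fixed cost of an order. The cost of a policy is $\max_uR(u)$ minus its long-run average profit. Under rationing, this is the usual sum of lost-sales penalties, holding costs, and ordering costs. Write $\mathrm{OPT}$ for the optimal cost and $C_{\rm S}$ for the cost of the best stock-dependent base-stock policy. At $K=0$, our main result is

$$C_{\rm S}\le 2\,\mathrm{OPT},\tag{1}$$

and no smaller constant is valid. For every $K\ge0$, the best policy in an $(r,Q)$ extension of this family has cost

$$C_{\rm rQ}\le 5.5\,\mathrm{OPT}.\tag{2}$$

Both bounds hold for all concave $R$ and all finite parameters. They compare costs, and they do not assert that the policy earns a fixed fraction of optimal profit. The proof of (1) does give a statement about profit: base stock earns at least what an optimal policy would earn if holding inventory were twice as expensive.

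The difficulty is that sales are now a decision. When the demand rate is fixed, sales are Poisson whenever stock is available, and lower bounds can be calculated from the Poisson distribution. Here a policy can slow sales before a late delivery and accelerate them before an early one. Lead-time sales then have no fixed distribution, and the optimal policy may use this freedom to economize on inventory.

We therefore compare base stock with an arbitrary policy directly. Averaging the conditional quantiles of that policy's lead-time sales gives a continuous inventory variable that satisfies a flow inequality at every level. We convert this variable into an integer by counting the uniform random steps that fit below it. A step has mean $1/2$, which is the source of the factor 2. The resulting integer distribution determines a base-stock policy whose selling rate has the same mean as the original one and is less variable. Concavity of revenue completes the comparison.

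## 2. Literature Review

**Joint pricing and inventory control.** With instantaneous replenishment, Federgruen and Heching (1999) and Chen and Simchi-Levi (2004) characterize optimal policies without and with fixed costs. Elmachtoub et al. (2023) bound the loss from static pricing under Poisson demand, also with instantaneous replenishment. For positive lead times in periodic review, Pang et al. (2012) obtain partial structural results and Bernstein et al. (2016) develop a heuristic. Chen et al. (2024) prove that constant orders with dynamic prices are asymptotically optimal as the lead time grows. Our bounds concern continuous review and hold at every lead time.

**Rationing and stock-dependent control.** Critical-level rules are optimal in several models with memoryless resupply (Miller 1969, Ha 1997). For deterministic or general lead times, Melchiors et al. (2000), Dekker et al. (2002), and van Jaarsveld and Dekker (2009) evaluate and optimize policies within the critical-level class. Fadıloğlu and Bulut (2010) use the status of outstanding orders and measure the gain by simulation. For reusable resources, Besbes et al. (2022) derive a static price from the average selling rate of the optimal policy, and Balseiro et al. (2023) analyze stock-dependent prices through a convex program that we also use. In those two models, the number of units and their return process are given. Our benchmark chooses order times and quantities freely.

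**Approximation guarantees for lost sales.** Existing factors take demand as exogenous. In periodic review, Levi et al. (2008) obtain 2 for dual balancing. In continuous review, Reiman (2004) compares base stock with evenly spaced orders, and Xin (2022) and Tong and Xu (2026) prove asymptotic factors. The closest result is that of Hu (2026), who treats our model with a single demand class that is always served when stock is available. He obtains a tight factor $\sqrt2$ for base stock and a factor 1.6 for $(r,Q)$ policies. We do not improve these single-class constants. His lower bound uses the fixed sales rate, and our tightness result shows that $\sqrt2$ fails once there are two classes.

**Table 1.** Closest guarantees with positive lead times

| Result | Review and demand control | Setup cost | Guarantee |
|---|---|---|---|
| Levi et al. (2008) | Periodic, none | $K=0$ | 2 |
| Xin (2022) | Continuous, none | $K=0$ | Asymptotic 1.79 |
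| Hu (2026) | Continuous, none | Any $K$ | 1.6; tight $\sqrt2$ at $K=0$ |
| Chen et al. (2024) | Periodic, pricing | $K=0$ | Optimal as $L\to\infty$ |
| This paper | Continuous, pricing or rationing | Any $K$ | 5.5; tight 2 at $K=0$ |

Several ingredients of our proof have precedents. Like Levi et al. (2008) and Hu (2026), we use the fact that supply is committed one lead time ahead. Averaging over pipeline states underlies the lower bounds of Xin and Goldberg (2016) and Chen et al. (2024). We express tail means by the minimization formula of Rockafellar and Uryasev (2000). From Hu (2026) we take the batching step, which keeps the base-stock reorder point and adds a lot at the economic order quantity scale, and the drift calculation for evenly spaced deliveries.

## 3. Model and Policies

### 3.1. System and Admissible Policies

The primitives are a maximum demand rate $\Lambda>0$, a continuous concave function $R$ on $[0,\Lambda]$ with $R(0)=0$, and constants $L>0$, $h>0$, and $K\ge0$. The *revenue shortfall* at rate $u$ is the nonnegative convex function

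$$c(u):=\max_{0\le v\le\Lambda}R(v)-R(u).$$

An *admissible policy* is defined on a filtered probability space, which may carry additional randomization. It starts from a deterministic finite stock and pipeline of its choice. It places orders for positive integer quantities at a locally finite sequence of stopping times, and each order arrives $L$ time units later. It also selects a predictable rate $u(t)\in[0,\Lambda]$. Cumulative sales $N(t)$ form a counting process with intensity $u$, meaning that $N(t)-\int_0^tu(s)\,ds$ is a martingale. On-hand inventory $X(t)$ equals initial stock plus deliveries minus sales and must remain nonnegative. Thus, the selling rate is zero during a stockout.

With $O(T)$ denoting the number of orders placed by time $T$, define

$$C(\pi):=\limsup_{T\to\infty}\frac1T\,\mathbb E\Big[\int_0^T\{c(u(t))+hX(t)\}\,dt+KO(T)\Big],\qquad \mathrm{OPT}:=\inf_\pi C(\pi).$$

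The formulation covers two standard models.

*Pricing.* Let $R(u)$ be $u$ times the margin over purchase cost at the price that generates demand rate $u$. Concavity is the usual regularity assumption (Gallego and van Ryzin 1994). Charging the purchase cost at the time of sale can only favor competing policies, and it leaves the average cost of our policies unchanged.

*Rationing.* Class $i$ arrives at Poisson rate $\lambda_i$, and each unserved customer of that class costs $a_i\ge0$. Let $\Lambda=\sum_i\lambda_i$ and $R(u)=\max\{\sum_ia_ix_i:\sum_ix_i=u,\ 0\le x_i\le\lambda_i\}$. Then $c(u)$ is the smallest penalty rate compatible with serving customers at total rate $u$. It is attained by serving classes in decreasing order of penalty.

### 3.2. Replenishment and Selling Rules

Fix integers $S,Q\ge1$ and rates $\mathbf u=(u_1,\dots,u_S)\in[0,\Lambda]^S$ with $u_S>0$, and set $u_0:=0$. The policy $\pi(S,Q,\mathbf u)$ starts with $S+Q-1$ units on hand and orders $Q$ units after every $Q$th sale. This is an $(r,Q)$ rule with $r=S-1$. It sells at rate $u_{V(t-)}$, where

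$$V(t):=S-[N(t)-N(t-L)]$$

is $S$ minus the sales of the last lead time, with $N(t):=0$ for $t<0$. Counting deliveries gives

$$X(t)=V(t)+Q-1-\big(N(t-L)\bmod Q\big)\ge V(t),\tag{3}$$

so the policy is admissible. When $Q=1$, we have $V=X$, and the policy is base stock with a stock-dependent selling rule. We also allow $S=0$ with $Q=1$, which means no replenishment and costs $c(0)$.

Let $C_{\rm rQ}$ be the infimum cost over these policies and $C_{\rm S}$ the infimum over those with $Q=1$. A rule is *monotone* if $u_1\le\dots\le u_S$. Under pricing, this means that the price does not rise with stock.

### 3.3. Exact Base-Stock Costs

For a lead time $\ell>0$, define the probability distribution

$$p^{S,\ell}(x)\ \propto\ \frac{\ell^{S-x}}{(S-x)!}\prod_{i=x+1}^Su_i,\qquad x=0,\dots,S.$$

It is the unique distribution satisfying

$$\ell\,u_x\,p(x)=(S-x+1)\,p(x-1),\qquad x=1,\dots,S.\tag{4}$$

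**Lemma 1 (Exact Cost).** *The long-run distribution of $V$ under $\pi(S,Q,\mathbf u)$ is $p^{S,L}$, and*

$$C(\pi(S,Q,\mathbf u))=\sum_{x=0}^Sp^{S,L}(x)\Big[c(u_x)+hx+\frac{Ku_x}{Q}\Big]+\frac{h(Q-1)}2.\tag{5}$$

**Lemma 2 (Shortening the Lead Time).** *If $\ell\ge L$, then $p^{S,\ell}$ is a mixture of the distributions $p^{j,L}$, $j=0,\dots,S$, where level $j$ uses the rates $u_1,\dots,u_j$.*

Appendix A proves both lemmas. The second lets us design a policy for a longer lead time, which we use to handle the integrality of $S$.

## 4. Main Results

### 4.1. Main Theorem

Write $\mathrm{OPT}_{2h}$ for the optimal cost when $h$ is replaced by $2h$.

**Theorem 1 (Guarantees without and with Setup Costs).**

*(i) If $K=0$, then $C_{\rm S}\le\mathrm{OPT}_{2h}\le2\,\mathrm{OPT}$.*

*(ii) The supremum of $C_{\rm S}/\mathrm{OPT}$ over instances with $K=0$ and $\mathrm{OPT}>0$ equals 2, even among rationing instances with two classes.*

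*(iii) For every $K\ge0$, $C_{\rm rQ}\le5.5\,\mathrm{OPT}$.*

*The upper bounds remain valid when the policies are restricted to monotone rules.*

**Corollary 1 (Computing the Policy).** *Minimizing (5) over $S\le\Lambda L+c(0)/h$, $Q\le1+2c(0)/h$, and $\mathbf u$ gives a policy that meets these guarantees. For fixed $S$ and $Q$, the minimization is a convex program in $S+1$ variables. In the rationing model with $K=0$, the minimum is attained by a critical-level policy.*

### 4.2. Proof Structure

The upper bounds are proved in three steps.

1. *Summarize an arbitrary policy.* Section 4.3 constructs a random variable $Z$ whose mean is the policy's average inventory, up to an end-of-horizon term. The distribution of $Z$ satisfies an inequality involving the policy's selling rates.
2. *Replicate the policy by base stock.* Section 4.4 turns $Z$ into a mixture of base-stock policies with no more revenue shortfall and at most twice the inventory.
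3. *Include setup costs.* Section 4.6 batches the orders of this mixture, after first slowing down policies that sell too many units per order.

Section 4.5 treats tightness.

### 4.3. A Lower Bound from Lead-Time Sales

#### 4.3.1. A stationary window.

Fix an admissible policy with finite cost and a horizon $T>L$. The policy need not have a steady state, so we examine it from a random time.

Let $\tilde N(t):=N(\min\{t^+,T-L\})$, which has intensity $\tilde u(t):=u(t)\mathbf 1\{0<t\le T-L\}$. Draw $\tau$ uniformly from $[-L,T-L]$, independently of the system. For $0\le s\le L$, let $\mathcal G_s$ be generated by $\tau$ and the history up to time $(\tau+s)^+$, and set

$$D_s:=\tilde N(\tau+s)-\tilde N(\tau),\qquad v_s:=\tilde u(\tau+s).$$

The counting process $D$ has intensity $v$ with respect to $(\mathcal G_s)$. For every $s$, the range of $\tau+s$ contains $(0,T-L]$. Hence, all the variables $v_s$ have the same law $\nu$, given by

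$$\int f\,d\nu=\frac1T\Big[\mathbb E\int_0^{T-L}f(u(t))\,dt+Lf(0)\Big].\tag{6}$$

Let $\lambda$ be the mean of $\nu$, and put $\mu:=\lambda L$. We assume $\lambda>0$ until Proposition 2.

Let $y$ be the initial stock plus all deliveries up to time $\tau+L$, minus $\tilde N(\tau)$. These deliveries are already determined at time $\tau^+$, so $y$ is a $\mathcal G_0$-measurable integer. Moreover,

$$y-D_L=X(\tau+L)+N(\tau+L)-\tilde N(\tau+L)\ge0.$$

Writing $Y:=\mathbb Ey$ and $H:=Y-\mu$, we obtain

$$0\le H\le\frac1T\Big[\mathbb E\int_0^TX(t)\,dt+\frac{\Lambda L^2}2\Big].\tag{7}$$

For $0\le q\le1$, let $J(q)$ be the integral over $[0,q]$ of the quantile function of $\nu$. This function is continuous, convex, and nondecreasing, with $J(0)=0$ and $J(1)=\lambda$. An event of probability $q$ carries at least the lowest $q$-fraction of the rates, so

$$\mathbb E[v_s;E]\ge J(\mathbb P(E))\qquad\text{for every event }E.\tag{8}$$

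#### 4.3.2. The concave envelope.

For $0<s\le L$ and $0\le q\le1$, define

$$\Psi_s(q):=\inf_k\ \mathbb E\big[kq+(D_s-k)^+\big],$$

where $k$ ranges over integrable, integer-valued, $\mathcal G_0$-measurable random variables. This is the expected contribution of the highest $q$-fraction of sales outcomes, ranked conditionally on $\mathcal G_0$. It has four properties.

(a) $\Psi_s$ is concave and nondecreasing, with $0\le\Psi_s(q)\le\Psi_s(1)=\lambda s$. Indeed, it is an infimum of affine functions, replacing $k$ by $k^+$ does not increase the objective, and $k=0$ is optimal at $q=1$.

(b) For $q>0$, the infimum is attained at the least integer $k\ge0$ with $\mathbb P(D_s>k\mid\mathcal G_0)\le q$. Since $\mathbb E[D_s\mid\mathcal G_0]\le\Lambda s$, this $k$ is at most $\Lambda s/q$. It is zero when $s\le q/\Lambda$, in which case $\Psi_s(q)=\lambda s$.

(c) $|\Psi_s(q)-\Psi_{s'}(q)|\le\lambda|s-s'|$, because $\mathbb E|D_s-D_{s'}|=\lambda|s-s'|$.

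(d) $\Psi_L(q)\le qY$, by taking $k=y$.

Now form the envelope

$$\Psi(q):=\inf_{0<s\le L}\frac Ls\,\Psi_s(q).\tag{9}$$

It is concave and nondecreasing, and it satisfies $0\le\Psi(q)\le qY$ and $\Psi(1)=\mu$. It is therefore continuous on $[0,1]$, with a nonincreasing derivative that takes values in $[0,Y]$ almost everywhere. Let $M$ be this derivative evaluated at a uniform point of $(0,1)$. Then $0\le M\le Y$ and $\mathbb EM=\mu$. For every real $m$,

$$\mathbb E[M;M>m]=\Psi(\mathbb P(M>m)),\qquad \Pi(m):=\max_{0\le q\le1}\{\Psi(q)-mq\}=\int_m^\infty\mathbb P(M>x)\,dx.\tag{10}$$

Set $Z:=Y-M$. Then $0\le Z\le Y$ and $\mathbb EZ=H$.

#### 4.3.3. The flow inequality.

**Proposition 1 (Flow Inequality).** *Let $U$ be uniform on $(0,1)$ and independent of $Z$. For every real $z$,*

$$L\,J\big(\mathbb P(Z<z+U)\big)\le\mathbb E[Y-Z;\ Z<z].\tag{11}$$

To interpret (11), view $Z$ as a stock replenished continuously at rate $(Y-Z)/L$. The inequality says that supply below level $z$ must cover the least possible sales up to that level, allowing for the unit size of a sale.

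*Proof.* Put $m:=Y-z$ and $q_m:=\mathbb P(M>m)$. By (10), the claim is

$$L\,J\Big(\int_{m-1}^m\mathbb P(M>x)\,dx\Big)\le\Psi(q_m).\tag{12}$$

If $q_m=1$, it follows from $J\le\lambda$. Otherwise, fix $q\in(q_m,1)$. By (a), (b), and (c), the infimum in (9) is attained at some $s\in(0,L]$. Let $k$ attain $\Psi_s(q)$, and put $\omega:=\mathbb P(D_s\ge k)$. We bound $\omega$ from both sides.

*Upper bound.* For $0<s'<s$, we have $\Psi_{s'}(q)\ge(s'/L)\Psi(q)$, with equality at $s$. The variable $k$ is also feasible for $\Psi_{s'}(q)$. A sale at time $t$ increases $(D-k)^+$ by one exactly when $D_{t-}\ge k$. Therefore,

$$\frac{s-s'}L\,\Psi(q)\ \ge\ \Psi_s(q)-\Psi_{s'}(q)\ \ge\ \mathbb E\big[(D_s-k)^+-(D_{s'}-k)^+\big]=\int_{s'}^s\mathbb E[v_t;\ D_{t-}\ge k]\,dt.$$

For $t\in(s',s]$, we have $\mathbb P(D_{t-}\ge k)\ge\omega-\lambda(s-t)$. Apply (8), divide by $s-s'$, and let $s'\uparrow s$ to obtain

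$$L\,J(\omega)\le\Psi(q).\tag{13}$$

*Lower bound.* Put $\alpha:=s/L\le1$, $m':=\mathbb Ek/\alpha$, and $e:=\mathbb E(D_s-k)^+$. For every $\hat q\in[0,1]$,

$$\alpha\Psi(\hat q)\le\Psi_s(\hat q)\le\alpha m'\hat q+e,$$

with equality at $\hat q=q$. Thus, $\alpha\Pi(m')=e$, and $m'$ is a supergradient of $\Psi$ at $q$. Since $\Psi'\le m$ almost everywhere on $(q_m,1)$, it follows that $m'\le m$.

Next use $k-1$ in place of $k$. Integrality gives $(D_s-k+1)^+=(D_s-k)^++\mathbf 1\{D_s\ge k\}$, so

$$\alpha\Psi(\hat q)\le(\alpha m'-1)\hat q+e+\omega\qquad\text{for all }\hat q\in[0,1].$$

Hence, $\alpha\Pi(m'-1/\alpha)\le e+\omega$. Subtracting $\alpha\Pi(m')=e$ and using (10),

$$\omega\ \ge\ \alpha\int_{m'-1/\alpha}^{m'}\mathbb P(M>x)\,dx\ \ge\ \int_{m'-1}^{m'}\mathbb P(M>x)\,dx\ \ge\ \int_{m-1}^{m}\mathbb P(M>x)\,dx.$$

The last two steps hold because the integrand is nonincreasing, $1/\alpha\ge1$, and $m'\le m$. Substituting into (13) and letting $q\downarrow q_m$ proves (12). $\square$

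### 4.4. The Factor-2 Zero-Setup Guarantee

#### 4.4.1. Counting uniform steps.

Let $U_1,U_2,\dots$ be independent uniform variables on $(0,1)$, independent of $Z$. Put $\sigma_n:=U_1+\dots+U_n$ and $\xi(z):=\#\{n\ge1:\sigma_n\le z\}$. Appendix B proves the following bounds, of which the first is standard in renewal theory.

**Lemma 3 (Renewal Bounds).** *For $z\ge0$ and every integer $S\ge1$,*

$$\mathbb E\,\xi(z)\le2z,\qquad \mathbb E\,(S-\xi(z))^+\ge\frac{S+1}2-z.$$

Define the integer variable $I:=\xi(Z)$ and its distribution function

$$q_n:=\mathbb P(I\le n)=\mathbb P(Z<\sigma_{n+1}).$$

Apply (11) at $z=0$. Then apply it at $z=\sigma_{n+1}$ with $U=U_{n+2}$, and average using the convexity of $J$. This gives

$$J(q_0)=0,\qquad L\,J(q_{n+1})\le\mathbb E[Y-Z;\ I\le n]\quad(n\ge0).\tag{14}$$

#### 4.4.2. From inequalities to selling rates.

Summing (4) shows that, under base stock, $\ell$ times the sales flow at levels up to $n+1$ equals $\mathbb E[S-X;X\le n]$. The next lemma, proved in Appendix C, shows that inequalities of this form suffice to construct a policy.

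**Lemma 4 (Rate Construction).** *Suppose that an integer $S\ge1$ and a number $\ell>0$ satisfy*

$$J(q_0)=0,\qquad \ell J(q_{n+1})\le\mathbb E[S-I;\ I\le n]\quad(0\le n\le S-2),\qquad \lambda\ell\le\mathbb E(S-I)^+.\tag{15}$$

*Then there are a level $j\in\{1,\dots,S\}$ and rates $0<u_1\le\dots\le u_j\le\Lambda$ such that $p^{j,\ell}$ has mean $j-\lambda\ell$ and*

$$\sum_xp^{j,\ell}(x)f(u_x)\le\int f\,d\nu$$

*for every continuous convex function $f$ on $[0,\Lambda]$.*

#### 4.4.3. Choosing the level.

**Proposition 2 (Replication by Base Stock).** *For every admissible policy with finite cost and every $T>L$, there is a finite mixture of monotone base-stock policies with lead time $L$ and the following properties. Its mean inventory is at most $2H$, and its mean selling rate is $\lambda$. The mean of $f(u)$ under the mixture is at most $\int f\,d\nu$ for every continuous convex $f$.*

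*Proof.* If $\lambda=0$, use no replenishment. Otherwise, by Lemmas 2 and 4, it suffices to find $S$ and $\ell\ge L$ that satisfy (15) and $S-\lambda\ell\le2H$. The statement about the mean rate then follows by taking $f(u)=\pm u$. The condition $J(q_0)=0$ holds by (14).

*Case 1: $Y\le1$.* Take $S=1$ and $\ell=(1-H)/\lambda$. Since $H+\mu\le1$, we have $\ell\ge L$. Also, $S-\lambda\ell=H$. The middle condition of (15) is empty, and $Z\le1$ gives $\mathbb E(1-I)^+=\mathbb P(Z<U_1)=1-H=\lambda\ell$.

In the remaining cases, $Y>1$. Take $S:=\lceil2Y\rceil-1$, so that $2Y-1\le S<2Y$. We use the following consequence of Lemma 3: conditioning on $\{\xi(z)\le n\}$ cannot increase the mean of $\xi(z)$, so

$$\mathbb E[I\mid Z,\ I\le n]\le2Z.\tag{16}$$

*Case 2: $S-\mu\le2H$.* Take $\ell=L$. Given $Z$ and $\{I\le n\}$ with $n\le S-2$, the conditional mean of $S-I$ is at least 1. By (16), it is also at least $S-2Z$. Averaging the two bounds shows that it is at least $(S+1)/2-Z\ge Y-Z$. Hence,

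$$\mathbb E[S-I;\ I\le n]\ge\mathbb E[Y-Z;\ I\le n]\ge LJ(q_{n+1}).$$

Lemma 3 also gives $\mathbb E(S-I)^+\ge(S+1)/2-H\ge Y-H=\lambda L$.

*Case 3: $S-\mu>2H$.* Take $\ell=(S-2H)/\lambda$ and put $\kappa:=\ell/L$. Then $1<\kappa<2$, because $S<2H+2\mu$. Since $S=2H+\kappa\mu$ and $Y=H+\mu$,

$$S-I=\kappa(Y-Z)+(2Z-I)+(2-\kappa)(H-Z).$$

The second term has nonnegative expectation on $\{I\le n\}$ by (16). So does the third, because $\mathbb EZ=H$ and both $H-Z$ and $\mathbb P(I\le n\mid Z)$ are nonincreasing functions of $Z$. Therefore, (14) yields

$$\mathbb E[S-I;\ I\le n]\ge\kappa LJ(q_{n+1})=\ell J(q_{n+1}).$$

Finally, $\mathbb E(S-I)^+\ge S-\mathbb EI\ge S-2H=\lambda\ell$. $\square$

*Proof of Theorem 1(i).* Apply Proposition 2 with $f=c$. Some member of the mixture costs no more than the mixture's average. By (6), (7), and $c\ge0$,

$$C_{\rm S}\le\frac1T\,\mathbb E\int_0^T\{c(u(t))+2hX(t)\}\,dt+\frac{Lc(0)+h\Lambda L^2}T.$$

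Let $T\to\infty$ and take the infimum over policies. This gives $C_{\rm S}\le\mathrm{OPT}_{2h}$. Doubling $h$ at most doubles the cost of each policy, so $\mathrm{OPT}_{2h}\le2\,\mathrm{OPT}$. $\square$

### 4.5. Tightness of the Base-Stock Factor

Take $h=1$, $K=0$, $\Lambda>1$, and

$$R(u)=a\min\{u,1\},\qquad L=a.$$

Under rationing, there is a class of rate 1 with penalty $a$ and a class of rate $\Lambda-1$ with penalty zero. The firm protects the first class by ordering at a rate above 1 and selling the excess to the second. For large $a$, nearly all cost comes from the stock reserved for the first class.

Fix $\theta>0$ and $\Lambda>(e^\theta-1)/\theta$. Appendix D shows that, as $a\to\infty$,

$$C_{\rm S}\ge(1-o(1))\frac{\log a}{\log\Lambda},\qquad \mathrm{OPT}\le\frac{\log a}\theta+O(1).\tag{17}$$

The second bound uses evenly spaced deliveries, which avoid the supply variability that base stock inherits from past sales. Letting $\Lambda\downarrow(e^\theta-1)/\theta$ and then $\theta\downarrow0$ gives

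$$\sup\frac{C_{\rm S}}{\mathrm{OPT}}\ \ge\ \lim_{\theta\downarrow0}\frac{\theta}{\log\{(e^\theta-1)/\theta\}}=2.$$

This proves Theorem 1(ii). A fixed positive penalty for the second class changes $c$ by a bounded amount and gives the same limit.

### 4.6. Including Fixed Ordering Costs

#### 4.6.1. Batching the replicated policy.

**Proposition 3 (Batching Bound).** *Suppose that, along a sequence of horizons tending to infinity, the expected time averages of $c(u)$, $X$, and $u$ under an admissible policy of finite cost converge to $\gamma$, $\bar H$, and $\bar\lambda$. Then*

$$C_{\rm rQ}\le\gamma+2h\bar H+\sqrt{2Kh\bar\lambda}.$$

*Proof.* At each horizon, apply Proposition 2 and give every member of the mixture with positive level the lot size $Q$. Average (5) over the mixture, and pass to the limit using (6) and (7). This yields

$$C_{\rm rQ}\le\gamma+2h\bar H+\frac{h(Q-1)}2+\frac{K\bar\lambda}Q.$$

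For $Q=\max\{1,\lceil\sqrt{2K\bar\lambda/h}\,\rceil\}$, each of the last two terms is at most $\sqrt{Kh\bar\lambda/2}$. $\square$

#### 4.6.2. Policies that sell many units per order.

The last term in Proposition 3 need not be comparable to the original policy's cost. A policy may order huge lots and clear most of each lot quickly, so that it pays little in either setup or holding cost. Appendix E proves that such a policy can be replaced by a slower one.

**Proposition 4 (Rate Reduction).** *Suppose that, along a sequence of horizons tending to infinity, the expected time averages of $c(u)$ and $X$ and the expected order rate converge to limits strictly below $\gamma$, $\bar H$, and $o$, respectively. Suppose also that the average selling rate converges to $\bar\lambda$. Put*

$$A:=\gamma+h\bar H,\qquad \bar u:=7.2\,Ao/h.$$

*If $\bar\lambda\ge4\bar u$, then there is an admissible policy of finite cost whose long-run selling rate is at most $\bar u$ and whose long-run average of $c(u)+2hX$ is at most $4.8A$.*

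#### 4.6.3. Combining the two bounds.

*Proof of Theorem 1(iii).* The case $K=0$ follows from part (i). For $K>0$, take a policy $\pi$ with finite cost and a sequence of horizons along which all four averages converge. Choose $\gamma$, $\bar H$, and $o$ as in Proposition 4, so that $A+Ko\le C(\pi)+\varepsilon$.

If $\bar\lambda<4\bar u$, apply Proposition 3 to $\pi$ itself:

$$C_{\rm rQ}\le2A+\sqrt{57.6\,AKo}\le5A+4.8Ko.$$

If $\bar\lambda\ge4\bar u$, apply it to the policy from Proposition 4, along a sequence on which that policy's averages converge:

$$C_{\rm rQ}\le4.8A+\sqrt{14.4\,AKo}\le5.5A+\tfrac{36}7Ko.$$

The final step in each display is the arithmetic–geometric mean inequality. In both cases, $C_{\rm rQ}\le5.5\,(C(\pi)+\varepsilon)$. Let $\varepsilon\downarrow0$ and take the infimum over $\pi$. All rules supplied by Proposition 2 are monotone, which proves the last statement of the theorem. $\square$

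## 5. Concluding Remarks

When orders have no fixed cost, a firm that replaces each sale and sets its price or rationing decision from the stock on hand pays at most twice the optimal cost. The entire loss can be charged to inventory, since the same revenue is available with at most twice the stock. Two customer classes are enough to make this factor exact.

The tight factor with fixed ordering costs remains open. By (5), larger lots do not help at $K=0$, so the worst-case ratio of our $(r,Q)$ family over all $K\ge0$ lies between 2 and 5.5. We have also not treated backlogging or batch demand. The construction of $I$ starts from the boundary at zero inventory, and the flow inequality uses sales of unit size, so these extensions need further arguments.

## Appendix A. Base-Stock Costs

*Proof of Lemma 1.* The case $S=0$ is immediate. For $S\ge1$, the process $S-V$ counts the busy servers in an $S$-server loss system with service time $L$ and state-dependent arrival rates. Brumelle (1978, Theorem 3) shows that the stationary distribution of this count depends on the service-time distribution only through its mean. It therefore satisfies the balance equations (4) of the exponential case with $\ell=L$.

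The process regenerates whenever $V$ returns to $S$. Cycles have finite mean length, because $u_S>0$ and each interval of length $L$ is free of sales with conditional probability at least $e^{-\Lambda L}$. Long-run averages thus agree with stationary means.

A cycle contains exactly one sale with positive probability. Hence, $N\bmod Q$, observed at the starts of cycles, is an irreducible random walk on the integers modulo $Q$, and its stationary law is uniform. Each cycle is independent of the value at its start, so the long-run average of $N(t)\bmod Q$ is $(Q-1)/2$. By (3), mean inventory exceeds the mean of $V$ by $(Q-1)/2$. The order rate is the selling rate divided by $Q$, which proves (5). $\square$

*Proof of Lemma 2.* Put $d:=\ell-L$. The binomial theorem gives

$$\frac{\ell^{S-x}}{(S-x)!}\prod_{i=x+1}^Su_i=\sum_{j=x}^S\Big[\frac{d^{S-j}}{(S-j)!}\prod_{i=j+1}^Su_i\Big]\Big[\frac{L^{j-x}}{(j-x)!}\prod_{i=x+1}^ju_i\Big].$$

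The first bracket is nonnegative and does not depend on $x$. The second is the unnormalized weight of $x$ under $p^{j,L}$. $\square$

*Proof of Corollary 1.* Summing (4) shows that the mean of $V$ is $S$ minus $L$ times the mean selling rate, and hence at least $S-\Lambda L$. Parameters outside the stated ranges therefore cost more than no replenishment. For fixed $S$ and $Q$, expression (5) is continuous on $[0,\Lambda]^S$. If $S\ge1$ and $u_S=0$, its value exceeds $c(0)$. Thus, the overall minimum is attained within our family.

As in Balseiro et al. (2023), use $p$ as the variable and eliminate $u_x$ by (4). The constraint $u_x\le\Lambda$ becomes linear. Each term $p(x)[c(u_x)+Ku_x/Q]$ becomes the perspective of a convex function, composed with a linear map. The program is therefore convex.

In the rationing model with $K=0$, the cost of base stock $S$ is

$$\sum_ia_i\lambda_i+hS-\sum_i(a_i+hL)\,x_i,$$

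where $x_i$ is the long-run rate at which class $i$ is served. By (4), these rates are the same as in an $\mathrm M/\mathrm M/S/S$ loss system with mean service time $L$. Miller (1969) shows that, with class-dependent rewards, average reward in that system is maximized by admitting each class exactly when the number of free servers exceeds a class-specific threshold. With rewards $a_i+hL$, this is a critical-level rule. $\square$

## Appendix B. Renewal Bounds

*Proof of Lemma 3.* Put $\sigma_0:=0$ and $y_n:=\min\{(z-\sigma_n)^+,1\}$, so that $\mathbb P(\sigma_{n+1}\le z)=\mathbb Ey_n$. Conditioning on $\sigma_n$ gives

$$d_n:=\mathbb E(z-\sigma_n)^+-\mathbb E(z-\sigma_{n+1})^+=\mathbb E\big[y_n-y_n^2/2\big].$$

Since $0\le y_n\le1$, we have both $\mathbb Ey_n\le2d_n$ and $\mathbb Ey_n\le d_n+1/2$. The first inequality and $\sum_nd_n\le z$ give $\mathbb E\xi(z)=\sum_{n\ge0}\mathbb Ey_n\le2z$. The second gives

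$$\mathbb E\min\{\xi(z),S\}=\sum_{n=0}^{S-1}\mathbb Ey_n\le\sum_{n=0}^{S-2}\Big(d_n+\frac12\Big)+\mathbb E(z-\sigma_{S-1})^+=z+\frac{S-1}2.$$

Subtracting from $S$ completes the proof. $\square$

## Appendix C. Constructing the Selling Rates

*Proof of Lemma 4.* Let $\nu_0:=\nu(\{0\})<1$. Extend $J$ beyond 1 linearly with slope $\Lambda$. Then $J$ vanishes on $[0,\nu_0]$ and increases strictly afterward. Let $g:[0,\infty)\to[\nu_0,\infty)$ be the inverse of its increasing part. The function $g$ is continuous and increasing, with $g(\lambda)=1$ and $g(J(q))\ge q$.

For an integer $j\ge1$ and $t\in[0,\nu_0]$, define

$$b_0:=t,\qquad \Phi_n:=(j-n)b_n+\sum_{x<n}b_x,\qquad b_{n+1}:=g(\Phi_n/\ell)\quad(0\le n\le j-1).$$

Write $E_j(t):=b_j$, which is continuous in $t$, and set $E_0(\nu_0):=\nu_0$. Starting from $t=0$ gives $b_1=\nu_0$, after which the recursion coincides with that for level $j-1$. Hence,

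$$E_j(0)=E_{j-1}(\nu_0).\tag{18}$$

*Finding the level.* Take $j=S$ and $t=\nu_0$. Summation by parts gives

$$\mathbb E[S-I;\ I\le n]=(S-n)q_n+\sum_{x<n}q_x.$$

The condition $J(q_0)=0$ implies $q_0\le b_0$. The coefficients in $\Phi_n$ are nonnegative, so induction with (15) gives $q_n\le b_n$ for $n\le S-1$. Consequently, $\Phi_{S-1}\ge\mathbb E(S-I)^+\ge\lambda\ell$, and $E_S(\nu_0)\ge1$.

Let $j\ge1$ be the least level with $E_j(\nu_0)\ge1$. By (18), $E_j(0)<1$. The intermediate value theorem provides $t\in(0,\nu_0]$ with $E_j(t)=1$. Fix this $j$ and $t$.

*Defining the rates.* Put $b_{-1}:=0$ and $p(x):=b_x-b_{x-1}$ for $0\le x\le j$. Since $J(b_0)=0$ and $\ell J(b_{n+1})=\Phi_n$,

$$\ell\,[J(b_{n+1})-J(b_n)]=(j-n)\,p(n),\qquad 0\le n\le j-1.\tag{19}$$

We have $p(0)=t>0$, so (19) shows inductively that every $p(x)$ is positive. Because $b_j=1$, these numbers form a probability distribution. Define

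$$u_x:=\frac{J(b_x)-J(b_{x-1})}{p(x)},\qquad 0\le x\le j.$$

Then $u_0=0$, and $u_1>0$ by (19). The rates are nondecreasing and at most $\Lambda$, since they are successive chord slopes of $J$. Equation (19) is now (4), so $p=p^{j,\ell}$. Summing (19) shows that its mean is $j-\lambda\ell$.

Finally, $u_x$ is the average of the quantile function of $\nu$ over $[b_{x-1},b_x]$. Jensen's inequality on each of these intervals gives $\sum_xp(x)f(u_x)\le\int f\,d\nu$. $\square$

## Appendix D. Tightness of the Base-Stock Guarantee

We prove (17). Here $c(u)=a(1-u)^+$.

*Lower bound for base stock.* Put $\bar C:=2\log a/\log\Lambda$. It suffices to consider a base-stock policy with cost at most $\bar C$. Its mean inventory is at least $S-\Lambda L$, so

$$S/L\le\rho:=\Lambda+\bar C/a.$$

By (4), $u_xp(x)\le\rho\,p(x-1)$. Let $F$ be the distribution function of inventory. Multiply the inequality $1\le u_x+c(u_x)/a$ by $p(x)$ and sum over levels to obtain

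$$F(x)\le\rho F(x-1)+\bar C/a,\qquad F(-1)=0.$$

Thus, $F(x)\le(\bar C/a)\rho^{x+1}/(\rho-1)$. With $n:=\lfloor\log(a/\bar C)/\log\rho\rfloor$, mean inventory is at least

$$\sum_{x<n}(1-F(x))\ge n-\frac{\rho}{(\rho-1)^2}.$$

Since $\rho\to\Lambda$, this proves the first bound.

*Upper bound for the optimum.* Put $\beta:=(e^\theta-1)/\theta<\Lambda$ and $n:=\lceil(\log a)/\theta\rceil$. Deliver one unit every $1/\beta$ time units. Sell at rate 1 when $1\le X\le n$ and at rate $\Lambda$ when $X>n$.

Let $G$ be $X$ plus the elapsed fraction of the current delivery interval. Then $G$ increases continuously at rate $\beta$ and falls by one at each sale. The bounded process $e^{-\theta G}$ has drift

$$[-\theta\beta+u(e^\theta-1)]\,e^{-\theta G}=(e^\theta-1)(u-1)\,e^{-\theta G},$$

whose expected time average tends to zero. The quantity $(u-1)e^{-\theta G}$ is at most $-e^{-\theta}$ when $X=0$, is zero when $1\le X\le n$, and is at most $(\Lambda-1)e^{-\theta(n+1)}$ otherwise. The long-run stockout fraction is therefore at most $(\Lambda-1)e^{-\theta n}$, and the revenue shortfall is at most $\Lambda-1$.

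Next put $W:=(G-n-1)^+$. When $W>0$, the selling rate is $\Lambda$. The drift of $W^2$ is therefore at most $\Lambda-2(\Lambda-\beta)W$, so the long-run mean of $W$ is at most $\Lambda/[2(\Lambda-\beta)]$. Since $X\le n+1+W$, the total cost is at most $n+O(1)$. $\square$

## Appendix E. Reducing the Selling Rate

*Proof of Proposition 4.* Take a sufficiently large horizon $T$ from the given sequence. The strict inequalities in the hypothesis absorb all end effects below, including the finitely many deliveries in the initial pipeline.

*Step 1: A range of inexpensive rates.* Let $t$ be uniform on $[0,T]$, and put $n:=\lfloor6\bar H\rfloor$. Markov's inequality gives $\mathbb P(X(t)\le n)\ge5/6$. Between two sales made at the same stock level, there must be a delivery. Summing over the levels $1,\dots,n$ gives $\mathbb E[u(t);X(t)\le n]\le no$. The rate $v:=\mathbb E[u(t)\mid X(t)\le n]$ therefore satisfies

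$$v\le7.2\,\bar Ho\le\bar u,\qquad c(v)\le1.2\gamma,$$

where the second bound is Jensen's inequality. Likewise, $c(\bar\lambda)\le\gamma$. Since $v\le\bar u$ and $4\bar u\le\bar\lambda$, convexity yields

$$c(u)\le1.2\gamma\qquad\text{for }\bar u\le u\le4\bar u.\tag{20}$$

*Step 2: An interval without deliveries.* Put $\delta:=\min\{L,1/(6o)\}$, and now let $t$ be uniform on $[0,T-\delta]$. With probability at least $1-o\delta\ge5/6$, no delivery occurs in $(t,t+\delta]$. Also,

$$\mathbb E\Big[\frac1\delta\int_t^{t+\delta}c(u(s))\,ds+4hX(t)\Big]\le\gamma+4h\bar H.$$

Hence, there are a fixed time $t$ and an integer $B\ge0$ with the following property. The event that $X(t)=B$ and no delivery occurs in $(t,t+\delta]$ has positive probability, and the conditional expected average shortfall $w$ over this interval satisfies

$$w+4hB\le1.2\,(\gamma+4h\bar H).\tag{21}$$

In particular, $hB\le1.2A$. If $B=0$, then $w=c(0)$, and no replenishment proves the proposition. Assume $B\ge1$.

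Because $\delta\le L$, the conditioning event is known at time $t$. Conditioning on it therefore preserves the intensity of subsequent sales. We obtain a sales process on an interval of length $\delta$ that sells at most $B$ units and has average shortfall $w$.

Thin this process by keeping each sale with probability $\min\{1,\bar u/u\}$. Its intensity becomes $\min\{u,\bar u\}$, and by (20), its average shortfall is at most $w+1.2\gamma$. Run independent copies of the thinned process in consecutive intervals of length $\delta$.

*Step 3: Supplying these sales.* If $\delta=L$, start with $2B$ units and replace each sale. At most $2B$ sales occur in any interval of length $L$, so the policy is admissible. Its inventory is at most $2B$, and its selling rate is at most $\bar u$.

If $\delta<L$, deliver $B$ units at the start of every interval and serve that interval's sales from this lot. The delivery rate is $\beta:=B/\delta=6oB\le\bar u$, which bounds the long-run selling rate. At the end of an interval, move its unsold units to a surplus pile. Whenever the pile is nonempty, sell from it at the additional rate $\zeta:=3\bar u$. The total rate at such times lies in $[3\bar u,4\bar u]\subset[0,\Lambda]$. By (20), the average shortfall is still at most $w+1.2\gamma$.

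To bound the size $P(t)$ of the pile, let $\varphi(t)$ be $\beta$ times the time elapsed in the current interval. At the end of an interval, $\varphi$ falls by $B$ and $P$ rises by at most $B$, so $(P+\varphi)^2$ does not increase. Within an interval, its drift is at most

$$2\beta(P+\varphi)+\zeta-2\zeta P.$$

The time average of $\varphi$ is at most $B/2$, and $\beta\le\zeta/3$. Hence, the long-run mean of $P$ is at most

$$\frac{\beta B+\zeta}{2(\zeta-\beta)}\le\frac{B+3}4\le B.$$

Adding the current lot shows that mean inventory is again at most $2B$.

In both cases, the policy has finite cost. By (21), its long-run average of $c(u)+2hX$ is at most

$$w+1.2\gamma+4hB\le2.4\gamma+4.8h\bar H\le4.8A.\qquad\square$$
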